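\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quenched local limit theorems for balanced random walks\\ in a degenerate time-dependent environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuous-time random walks on $\Z^d$, $d\ge2$, in a time-dependent balanced ergodic environment whose rates need not be bounded from above or below. Under the moment condition known to give the quenched invariance principle, we prove the quenched local central limit theorem in $\ell^p$ for every $p<\infty$. For $p=\infty$ we show that this condition is insufficient in every dimension, and that a moment of order greater than $d+2$ is sufficient. When $d\ge3$, this order is optimal up to a factor of two.
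\end{abstract}

\section{Introduction}

Deuschel and Guo \cite{DG} proved a local limit theorem for balanced random walks in uniformly elliptic, time-dependent environments on $\Z^d$, $d\ge 2$. This article removes the uniform ellipticity.

Let $(\Omega,\mathcal F,\PP)$ be a probability space, with expectation $\EE$, carrying a measurable, measure-preserving and ergodic action $(\theta_{x,t})$ of $\Z^d\times\R$. For a random variable $g$ we write $g(x,t)=g(\theta_{x,t}\omega)$. A {\it balanced environment} is given by random variables $a_1,\dots,a_d\in(0,\infty)$: at time $t$, the walk jumps from $x$ to each of $x\pm e_i$ at rate $a_i(x,t)$. The space-time generator is
\[
\LL u=\partial_tu+\sum_{i=1}^da_i\nabla_i^2u,\qquad
\nabla_i^2u(x,t)=u(x+e_i,t)+u(x-e_i,t)-2u(x,t).
\]
We denote by $X_t$ the position at time $t$, and by $P_\omega^{x,s}$ the quenched law of the walk with $X_s=x$. For $\hat x=(x,s)$ and $\hat y=(y,t)$ with $s\le t$, put $p^\omega(\hat x,\hat y)=P_\omega^{x,s}(X_t=y)$. Let $\hat0=(0,0)$. The degeneracy of the environment is measured by
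\[
\Lambda=1+2\sum_{i=1}^da_i,\qquad \mu=\frac{\Lambda^{d+1}}{a_1\cdots a_d}.
\]
Note that $\mu\ge\Lambda\ge1$, and that uniform ellipticity means that $\mu$ is bounded.

\medskip
\noindent{\bf Assumption:} {\it all our probabilistic results assume that $\EE[\mu]<\infty$.}
\medskip

This is the hypothesis of the quenched central limit theorem (QCLT) of Deuschel, Guo and Ram\'irez.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{DGR}}]\label{thm:qclt}
Almost surely the walk does not explode, and the following hold.
\begin{enumerate}[(a)]
\item The process $\bar\omega_t=\theta_{X_t,t}\omega$ has a unique invariant probability measure of the form $\rho\,\dd\PP$, and $\EE[\rho\Lambda]<\infty$. Almost surely, $\rho(x,t)$ has a positive version, continuous in $t$, such that
\begin{equation}\label{eq:inv}
\rho(y,t)=\sum_x\rho(x,s)p^\omega(x,s;y,t)\qquad\text{for all $y$ and all $s<t$.}
\end{equation}
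\item For $\PP$-a.e.\ $\omega$, the process $(X_{n^2t}/n)_{t\ge0}$ converges in law under $P_\omega^{\hat0}$ to a Brownian motion with covariance matrix $\Sigma={\rm diag}(2\EE[\rho a_i])$.
\end{enumerate}
\end{theorem}

In \cite{DGR} the environment is c\`adl\`ag and indexed by $t\ge0$. For completeness we prove the above form in Section~\ref{sec:aux}.

\begin{remark}
For static balanced environments the QCLT goes back to Lawler \cite{La}, and ellipticity was relaxed in \cite{GZ,BD}. Stenlund \cite{St} proved a local limit theorem in dimension one. Quantitative heat kernel estimates under uniform ellipticity and independence assumptions are given in \cite{AFL,GT}. For the reversible dynamic conductance model, a local limit theorem under moment conditions is proved in \cite{ACS}.
\end{remark}

Define the {\it heat kernel} $q^\omega(\hat x,\hat y)=p^\omega(\hat x,\hat y)/\rho(\hat y)$, and let $p_t^\Sigma$ be the centered Gaussian density with covariance $t\Sigma$. For $1\le p\le\infty$, let
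\[
\cE_p(t)=\big\|t^{d/2}\big(q^\omega(\hat0;\cdot,t)-p_t^\Sigma\big)\big\|_{\ell^p(\bar\rho_t)},
\qquad\text{where }\bar\rho_t=t^{-d/2}\rho(\cdot,t).
\]
The two extreme cases are
\[
\cE_1(t)=\sum_x\big|p^\omega(\hat0;x,t)-\rho(x,t)p_t^\Sigma(x)\big|,\qquad
\cE_\infty(t)=t^{d/2}\sup_x\big|q^\omega(\hat0;x,t)-p_t^\Sigma(x)\big|.
\]
Our first main result is the following local limit theorem (LLT).

\begin{theorem}[LLT]\label{thm:llt}
\leavevmode
\begin{enumerate}[(a)]
\item Almost surely, $\lim_{t\to\infty}\cE_p(t)=0$ for every $1\le p<\infty$.
\item If $\EE[\mu^\beta]<\infty$ for some $\beta>d+2$, then almost surely $\lim_{t\to\infty}\cE_\infty(t)=0$. Equivalently, for every $T>0$,
\[
\lim_{n\to\infty}\sup_{x\in\R^d,\,t>T}\big|n^dq^\omega(\hat0;\lfloor nx\rfloor,n^2t)-p_t^\Sigma(x)\big|=0.
\]
\end{enumerate}
\end{theorem}

The LLT of \cite{DG} is part (b) for bounded $\mu$. One would like part (b) to hold under the hypothesis of the QCLT alone. Our second main result shows that it does not. Set
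\[
\beta_2=\tfrac76,\qquad\beta_d=\tfrac{d+2}{2}\quad\text{for }d\ge3.
\]

\begin{theorem}[Failure of the uniform LLT]\label{thm:ex}
For each $d\ge2$ there is an ergodic balanced environment with all $a_i\le1$, and with $\EE[\mu^\beta]<\infty$ for every $\beta<\beta_d$, such that $\limsup_{t\to\infty}\cE_\infty(t)>0$ almost surely.
\end{theorem}

\begin{remark}
No moment of order $\beta<1$ suffices in Theorem~\ref{thm:llt}(a). Indeed, take $a_2=\dots=a_d=1$ and $a_1(x,t)=\zeta(x_1)$, with $\zeta$ i.i.d.\ in $(0,1]$ and $\EE[\zeta^{-\beta}]<\infty=\EE[\zeta^{-1}]$. The first coordinate is then a simple random walk $S$, time-changed by the inverse of $\int_0^r\zeta(S_u)^{-1}\dd u$. This clock grows superlinearly by the ergodic theorem, so the first coordinate is subdiffusive.

Thus the critical order of the moment is exactly $1$ for every $p<\infty$, and it lies in $[\beta_d,d+2]$ for $p=\infty$. We do not determine its position in that interval.
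\end{remark}

The proof in \cite{DG} rests on a Harnack inequality for the adjoint operator. That inequality is derived from volume doubling and boundary estimates which use uniform ellipticity on every scale. We instead regard $q^\omega(\hat x,\hat y)$ as a function of $\hat x$. It is a supersolution of $\LL$ everywhere and a solution away from $\hat y$, and \eqref{eq:inv} fixes its size. The following deterministic parabolic Harnack inequality (PHI) is designed for such functions. Write
\[
B_r(x)=\{y\in\Z^d:|y-x|<r\},\qquad Q_r(x,t)=B_r(x)\times[t,t+r^2],
\]
and $B_r=B_r(0)$, $Q_r=Q_r(\hat0)$. Integrals and volumes in $\Z^d\times\R$ refer to counting measure times Lebesgue measure.

\begin{theorem}[PHI]\label{thm:phi}
Let $\beta>d+2$, $A<\infty$ and $\eta\in(0,1)$. There exist $C,R_0$, depending only on $(d,\beta,A,\eta)$, with the following property. Let $R\ge R_0$ and $\cD=B_{9R}\times[0,25R^2]$, and assume $\int_{\cD}\mu^\beta\le AR^{d+2}$. If $u\ge0$ satisfies $\LL u\le0$ in $\cD$, and $\LL u=0$ in a cylinder $Q_{\eta R}(\hat z)\subset B_R\times[24R^2,25R^2]$, then
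\[
u(\hat z)\le C\min_{Q_R}u .
\]
\end{theorem}

\begin{remark}
For degenerate i.i.d.\ static environments, Harnack inequalities are proved in \cite{BCDG,BC}. For elliptic equations in $\R^d$ whose inverse ellipticity is only in a Lebesgue space, Armstrong and Smart \cite{AS} obtained decay of oscillation. Bowman \cite{Bo} then obtained a Harnack inequality by combining a logarithmic weak Harnack inequality with a logarithmic local maximum principle; see also \cite{KL}. The proof of Theorem~\ref{thm:phi} has the same two parts.

Our weak Harnack inequality uses sliding paraboloids, as in Savin \cite{Sa}. It adapts Mooney's idea \cite{Mo} of doubling their opening in place of a covering argument; see Sen \cite{Se} for a global proof of this kind for parabolic equations. On the lattice there is an additional difficulty: points touched at one stage can be touched again by many paraboloids at later stages. We show that their contribution decays geometrically.
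\end{remark}

The same method gives an upper heat kernel estimate (HKE) and the asymptotics of the Green function.

\begin{theorem}[HKE]\label{thm:hke}
Assume $\EE[\mu^\beta]<\infty$ for some $\beta>d+2$. There are a deterministic $C$ and an almost surely finite $R_1(\omega)$ such that
\[
q^\omega(\hat0;y,t)\le C(|y|\vee\sqrt t)^{-d}\qquad\text{whenever $t>0$ and }|y|\vee\sqrt t\ge R_1(\omega).
\]
If the rates are bounded above, the right side may be multiplied by $e^{-c|y|^2/(t\vee|y|)}$.
\end{theorem}

\begin{corollary}\label{cor:green}
If $d\ge3$ and $\EE[\mu^\beta]<\infty$ for some $\beta>d+2$, then almost surely, for all $x\in\R^d\setminus\{0\}$,
\[
\lim_{n\to\infty}n^{d-2}\int_0^\infty q^\omega(\hat0;\lfloor nx\rfloor,t)\,\dd t=\int_0^\infty p_t^\Sigma(x)\,\dd t.
\]
\end{corollary}

Section~\ref{sec:weak} establishes the weak Harnack inequality, and Section~\ref{sec:phi} deduces the PHI. The limit theorems are proved in Section~\ref{sec:llt}, and the counterexample is built in Section~\ref{sec:ex}. Section~\ref{sec:aux} collects the facts about $\rho$ used along the way. Unless indicated otherwise, the constants $C,c$ depend only on $d$ in deterministic statements, and on $d$ and $\PP$ elsewhere.

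\section{A logarithmic weak Harnack inequality and its consequences}\label{sec:weak}

In this section and the next, the rates are deterministic, positive and locally integrable in time. Functions to which $\LL$ is applied are absolutely continuous in time, and differential inequalities hold for almost every time. For $B\subset\Z^d$, let $\bar B$ consist of $B$ and its neighbors. If an equation or inequality holds in $B\times I$, the function is defined on $\bar B\times I$, and sign conditions refer to this larger set. We write $\mu(G)=\int_G\mu$.

\subsection{Sliding paraboloids}

The paraboloid with {\it vertex} $(y,s)\in\R^d\times\R$ is
\[
\Pi_{y,s}(x,t)=s-t-|x-y|^2 .
\]
Let $B$ be finite and let $v$ be defined on $\bar B\times[0,T]$. We say that $(y,s)$ {\it touches} $v$ at $(x,t)\in B\times[0,T)$ if $v\ge\Pi_{y,s}$ on $\bar B\times[t,T]$, with equality at $(x,t)$.

Touching points are found as follows. Suppose that $v>\Pi_{y,s}$ at time $T$, and that $v\le\Pi_{y,s}$ somewhere. Choose $(x,t)$ with $v\le\Pi_{y,s}$ and $t$ maximal. By continuity, it is a touching point provided that $x\in B$.

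The next lemma is the area estimate behind the Krylov--Tso maximum principle; compare \cite{DGR} and the appendix of \cite{DG}.

\begin{lemma}\label{lem:area}
Suppose that every vertex in a measurable set $V\subset\R^{d+1}$ touches $v$ at a point of a measurable set $G$. Let $G'$ be the set of points of $G$ at which some vertex in $\R^{d+1}$ touches $v$. Then
\[
|V|\le\int_{G'}J_v,\qquad J_v:=(1+\partial_tv)\prod_{i=1}^d\big(1+\tfrac12\nabla_i^2v\big).
\]
Almost everywhere on $G'$ we have $0\le J_v\le(\LL v+\Lambda)^{d+1}/\prod_i(2a_i)$, and $J_v\le2\mu$ if $\LL v\le\Lambda$.
\end{lemma}

\begin{proof}
If $(y,s)$ touches at $(x,t)$, then $s=v(x,t)+t+|x-y|^2$, and $1+\partial_tv(x,t)\ge0$ whenever the derivative exists. Let $I_{x,y}$ be the set of times $t$ such that $(x,t)\in G$ and some vertex of the form $(y,s)$ touches at $(x,t)$. Since $v(x,\cdot)$ is absolutely continuous,
\[
|\{s:(y,s)\in V\}|\le\sum_x\int_{I_{x,y}}(1+\partial_tv(x,t))\,\dd t .
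\]
For $t\in I_{x,y}$ we also have $v(x\pm e_i,t)-v(x,t)\ge-1\pm2(y_i-x_i)$. Given $(x,t)$, this confines $y_i$ to an interval of length $1+\frac12\nabla_i^2v(x,t)\ge0$. Integrating over $y$ proves the first claim. Finally,
\[
\LL v+\Lambda=(1+\partial_tv)+\sum_i2a_i\big(1+\tfrac12\nabla_i^2v\big).
\]
On $G'$ the $d+1$ summands are nonnegative, so each is at most $\LL v+\Lambda$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $r\ge1$ and $0<\delta\le\frac12$. If $\LL u\ge0$ in $Q_{2r}(\hat x)$, $u\le1$ in $Q_{3r}(\hat x)$ and $u(\hat x)\ge2\delta$, then
\[
\mu\big(\{u>\delta\}\cap Q_{2r}(\hat x)\big)\ge c\,\delta^{1+d/2}r^{d+2}.
\]
\end{lemma}

\begin{proof}
Take $\hat x=\hat0$ and $v=r^2(1-u)\ge0$, so that $\LL v\le0$ in $Q_{2r}$. Consider the vertices with $|y|^2\le\delta r^2/2$ and $(1-\frac32\delta)r^2\le s<(1-\delta)r^2$. They satisfy $\Pi_{y,s}(\hat0)\ge v(\hat0)$, and $\Pi_{y,s}<0$ at time $4r^2$. Wherever $v\le\Pi_{y,s}$, we have $u>\delta$ and $|x-y|<r$, hence $x\in B_{2r}$. So all these vertices touch $v$ in $\{u>\delta\}\cap Q_{2r}$, and Lemma~\ref{lem:area} applies.
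\end{proof}

\subsection{The weak Harnack inequality}

Given $R\ge d$, set
\[
T=25R^2,\qquad\cD=B_{9R}\times[0,T],\qquad\cC_r=B_r\times[T-r^2,T].
\]

\begin{theorem}\label{thm:weak}
Let $u\ge0$ satisfy $\LL u\le0$ in $\cD$ and $\min_{Q_R}u\le1$.
\begin{enumerate}[(a)]
\item For all $k\ge1$, we have $|\{u>2^k\}\cap\cC_{2R}|\le C\mu(\cD)/k$.
\item Let $1<\alpha<\beta$ and $\int_{\cD}\mu^\beta\le AR^{d+2}$. There exist $C,R_0$, depending on $(d,\alpha,\beta,A)$, such that for $R\ge R_0$ and $k\ge1$,
\[
|\{u>2^k\}\cap\cC_{3R/2}|\le Ck^{-\alpha}R^{d+2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Both bounds are trivial for bounded $k$, because $\mu\ge1$.

{\it Step 1: envelopes.} For $v\ge0$ on $\bar B_{9R}\times[0,T]$, define
\begin{align*}
S(y,t)&=26R^2\wedge\min_{(x',t')\in\bar B_{9R}\times[t,T]}\big(v(x',t')+t'+|x'-y|^2\big),\\
\Gamma v(x,t)&=\sup_{y\in\R^d}\big(S(y,t)-t-|x-y|^2\big)^+ .
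\end{align*}
Then $0\le\Gamma v\le v\wedge26R^2$. Moreover, $\Gamma v=v$ at every point where a vertex with $s\le26R^2$ touches $v$. For $t<t'$,
\[
0\le S(y,t')-S(y,t)\le\int_t^{t'}\Big(1+\sum_x|\partial_tv(x,r)|\Big)\dd r .
\]
Hence $\Gamma v$ is absolutely continuous in time, with $\partial_t\Gamma v\ge-1$. Also $\Gamma v+|x|^2$ is the restriction of a convex function of $x$, so $\nabla_i^2\Gamma v\ge-2$. It follows that $\LL\Gamma v\ge-\Lambda$. Set
\[
v_0=R^2u,\qquad v_{k+1}=\tfrac12(v_k-\Gamma v_k).
\]
By induction, $0\le v_{k+1}\le v_k/2$ and $\LL v_k\le\Lambda$ in $\cD$. Let
\[
\kappa(\hat x)=\inf\{k\ge0:v_k(\hat x)=0\},\qquad F_k=\{v_k>0\}=\{\kappa>k\}.
\]
Since $R^2u=2^kv_k+\sum_{j<k}2^j\Gamma v_j$, we have $\{u>2^{k+5}\}\subset F_k$. It therefore suffices to estimate $F_k$.

{\it Step 2: the vertices.} Let $r\le2R$. Let $V_k$ be the set of vertices
\[
(y,s)=(y,\sigma+|z-y|^2),\quad\text{where }(z,\sigma)\in F_k\cap\cC_r,\ \ \sigma<T,\ \ y\in z+[-\tfrac14,\tfrac14]^d.
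\]
Then $|V_k|=2^{-d}|F_k\cap\cC_r|$, and $s\le26R^2$ on $V_k$. Fix such a vertex and write $\Pi=\Pi_{y,s}$.

Since $z$ is the lattice point closest to $y$, we have $\Pi(x,t)\le\sigma-t$, which is negative at time $T$. On $Q_R$ we have $\Pi\ge21R^2-R^2-(4R)^2\ge R^2\ge\min_{Q_R}v_k$. Finally, $\Pi(x,t)\ge0$ implies $|x-y|^2\le26R^2$ and so $x\in B_{9R}$. Thus the vertex touches $v_k$ at some $(x,t)\in\cD$, and there $v_{k+1}=0$. We claim that at this point
\begin{equation}\label{eq:cases}
\text{either}\quad\kappa=k+1,\qquad\text{or}\quad\kappa\le k\ \text{ and }\ \max_i\nabla_i^2v_k\ge\tfrac12 .
\end{equation}
Indeed, suppose $v_k(x,t)=0$. If $x=z$, then $0=\Pi(z,t)=\sigma-t$, which contradicts $(z,\sigma)\in F_k$. So $|x_i-y_i|\ge\frac34$ for some $i$. At the neighbor $x'=x\pm e_i$ that is closer to $y$,
\[
v_k(x',t)\ge\Pi(x',t)-\Pi(x,t)=2|x_i-y_i|-1\ge\tfrac12 .
\]
Since $v_k\ge0$, this proves \eqref{eq:cases}.

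{\it Step 3: the Jacobian.} In the first case of \eqref{eq:cases}, Lemma~\ref{lem:area} gives $J_{v_k}\le2\mu$. Consider the second case, and put $m=\kappa(x,t)\le k$. The nonnegative functions $v_m$ and $v_k$ vanish at $(x,t)$. For almost every such $t$ their time derivatives vanish too, and then $\sum_ja_j\nabla_j^2v_m\le\Lambda$ with nonnegative terms. Since $v_k\le2^{m-k}v_m$,
\[
0\le\nabla_j^2v_k\le2^{m-k}\nabla_j^2v_m\le2^{m-k}\Lambda/a_j\qquad\text{for all }j.
\]
For an index $i$ with $\nabla_i^2v_k\ge\frac12$ we get $1+\frac12\nabla_i^2v_k\le\frac52\,2^{m-k}\Lambda/a_i$. For the other indices, $1+\frac12\nabla_j^2v_k\le\Lambda/a_j$. In both cases, therefore, $J_{v_k}\le3\cdot2^{\kappa-k}\mu$.

If $\mathscr T\subset\cD$ contains the touching points found in Step 2, Lemma~\ref{lem:area} now yields
\begin{equation}\label{eq:key}
|F_k\cap\cC_r|\le C\int_{\mathscr T\cap\{\kappa\le k+1\}}2^{\kappa-k}\mu .
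\end{equation}
Take $r=2R$ and $\mathscr T=\cD$, and sum over $k$. As $\sum_{k\ge\kappa-1}2^{\kappa-k}=4$ and the sets $F_k$ decrease,
\begin{equation}\label{eq:first}
(k+1)|F_k\cap\cC_{2R}|\le\sum_{j\ge0}|F_j\cap\cC_{2R}|\le C\mu(\cD).
\end{equation}
Part (a) follows.

{\it Step 4: localization.} Let $h\ge d$ and $r+2h\le2R$. Suppose that the touching time in Step 2 satisfies $t\le\sigma-h^2$. Then $v_k\ge\Pi>0$ on $B_{h/4}(z)\times(\sigma-h^2,\sigma-h^2/2)$, a subset of $\cC_{2R}$ of measure at least $ch^{d+2}$. By \eqref{eq:first}, this is impossible for $k\ge k_0:=C\mu(\cD)h^{-d-2}$.

So for $k\ge k_0$ we have $\sigma-t<h^2$ and $|x-y|^2\le h^2+d/16$, and we may take $\mathscr T=\cC_{r+2h}$. Let $j\ge k_0$. We sum \eqref{eq:key} over $k\ge2j$, treating $\{\kappa>j\}$ and $\{\kappa\le j\}$ separately, and obtain
\begin{equation}\label{eq:rec}
j\,|F_{3j}\cap\cC_r|\le C\mu(F_j\cap\cC_{r+2h})+C2^{-j}\mu(\cD).
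\end{equation}

Under the hypothesis of (b), H\"older's inequality gives
\begin{equation}\label{eq:holder}
\frac{\mu(G)}{R^{d+2}}\le A^{1/\beta}\Big(\frac{|G|}{R^{d+2}}\Big)^{1-1/\beta}\qquad\text{for }G\subset\cD .
\end{equation}
Let $\alpha_0=1$ and $\alpha_{l+1}=1+\alpha_l(1-1/\beta)$. Since $\alpha_l\to\beta$, we can fix $L$ with $\alpha_L\ge\alpha$. Take $h=R/(4L)$, so that $k_0$ is bounded independently of $R$. By \eqref{eq:first}, \eqref{eq:rec}, \eqref{eq:holder} and induction,
\[
|F_k\cap\cC_{2R-2lh}|\le C_lk^{-\alpha_l}R^{d+2},\qquad l=0,\dots,L.
\]
The case $l=L$ gives (b).
\end{proof}

\begin{corollary}\label{cor:osc}
If $R\ge d$, $\mu(\cD)\le AR^{d+2}$ and $\LL u=0$ in $Q_{10R}$, then $\osc_{Q_R}u\le(1-\vartheta)\osc_{Q_{10R}}u$, where $\vartheta=\vartheta(d,A)>0$.
\end{corollary}

\begin{proof}
Normalize $u$ to have minimum $0$ and maximum $1$ on $Q_{10R}$. Passing to $1-u$ if needed, assume that $u\ge\frac12$ on half of $\cC_{2R}$. If $\min_{Q_R}u\le2^{-k-2}$, then Theorem~\ref{thm:weak}(a), applied to $2^{k+2}u$, gives $k\le CA$.
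\end{proof}

\section{Proof of the PHI (Theorem~\ref{thm:phi})}\label{sec:phi}

\begin{proof}
Constants may depend on $(d,\beta,A,\eta)$. It suffices to show that $u(\hat z)\le C$ when $\min_{Q_R}u\le1$. Fix $\alpha\in(d+2,\beta)$, and put
\[
\theta=\frac{d+2}{\alpha}<1,\qquad\alpha'=\alpha\Big(1-\frac1\beta\Big)>d+1.
\]

First, we prove the rough bound
\begin{equation}\label{eq:rough}
u\le2^{J^*}\text{ on }\cC_R,\qquad J^*=\lceil CR^\theta\rceil .
\end{equation}
Let $(x,t)\in\cC_R$. By Theorem~\ref{thm:weak}(b), the set $\{u>2^{CR^\theta}\}\cap\cC_{3R/2}$ has measure less than $1$. So $u(x,t')\le2^{CR^\theta}$ for some $t'\in[t-1,t]$. Since $u$ is a nonnegative supersolution, $\partial_tu\le\Lambda u$. Furthermore,
\[
\int_{t-1}^t\Lambda(x,r)\,\dd r\le\Big(\int_{\cD}\mu^\beta\Big)^{1/\beta}\le CR^\theta .
\]
Gronwall's inequality gives \eqref{eq:rough}.

Next, let $G_j=\{2^j<u\le2^{j+2}\}\cap\cC_R$ and $r_j=1+C_0\,\mu(G_j)^{1/(d+2)}$, with $C_0=C_0(d)$ large. Then
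\begin{equation}\label{eq:step}
u(\hat x)\ge2^{j+1}\ \text{ and }\ Q_{3r_j}(\hat x)\subset Q_{\eta R}(\hat z)\quad\Longrightarrow\quad\max_{Q_{3r_j}(\hat x)}u>2^{j+2}.
\end{equation}
Otherwise Lemma~\ref{lem:growth}, applied to $2^{-j-2}u$ with $\delta=\frac14$, would give $\mu(G_j)\ge cr_j^{d+2}$, contrary to the choice of $r_j$.

Each point lies in at most two of the sets $G_j$. So Theorem~\ref{thm:weak}(b) and \eqref{eq:holder} give $\sum_{j\ge m}\mu(G_j)\le Cm^{-\alpha'}R^{d+2}$. By H\"older's inequality,
\[
\sum_{m\le j<2m}\mu(G_j)^{1/(d+2)}\le CR\,m^{-\epsilon},\qquad\epsilon=\frac{\alpha'-d-1}{d+2}>0.
\]
Summing over $m=J,2J,4J,\dots$, we can fix $J$ and $R_0$ such that for $R\ge R_0$,
\[
3\sum_{j=J}^{J^*}r_j\le3J^*+CRJ^{-\epsilon}\le\eta R.
\]

Finally, suppose $u(\hat z)\ge2^{J+1}$. Starting from $\hat z_J=\hat z$, we apply \eqref{eq:step} for $j=J,\dots,J^*$. This produces points $\hat z_{j+1}\in Q_{3(r_J+\dots+r_j)}(\hat z)$ with $u(\hat z_{j+1})>2^{j+2}$, which contradicts \eqref{eq:rough}. Hence $u(\hat z)<2^{J+1}$.
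\end{proof}

\section{Proof of Theorem~\ref{thm:llt}, Theorem~\ref{thm:hke} and Corollary~\ref{cor:green}}\label{sec:llt}

Fix $\omega$ for which Theorem~\ref{thm:qclt} and the ergodic averages of Lemma~\ref{lem:erg} below hold. Write $\rho(D,t)=\sum_{x\in D}\rho(x,t)$. By \eqref{eq:inv}, for every $g\ge0$,
\begin{equation}\label{eq:occ}
\sum_x\rho(x,s)E_\omega^{x,s}\int_s^tg(X_r,r)\,\dd r=\int_{\Z^d\times[s,t]}\rho g .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:llt}(a)}

\begin{proof}[Proof for $p=1$]
Put $n=\sqrt t$. Let $f$ be the sign of $p^\omega(\hat0;\cdot,t)-\rho(\cdot,t)p_t^\Sigma$, and let $u(\hat x)=E_\omega^{\hat x}f(X_t)$. Then
\[
\cE_1(t)=u(\hat0)-\sum_y\rho(y,t)p_t^\Sigma(y)f(y).
\]
Given $\epsilon>0$, choose $0\le\phi\in C_c^\infty(\R^d)$ with $\|\phi-p_1^\Sigma\|_{L^1}<\epsilon$, and write $\phi_n=\phi(\cdot/n)$. Let $\delta>0$ be so small that also $\|\phi-p_{1-\delta}^\Sigma\|_{L^1}<\epsilon$. Set $s=(1-\delta)t$ and
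\[
I_s=n^{-d}\sum_x\rho(x,s)\phi_n(x)u(x,s),\qquad I_t=n^{-d}\sum_y\rho(y,t)\phi_n(y)f(y).
\]

First, we compare $u(\hat0)$ with $I_s$. Fix $K,h>0$. By Lemma~\ref{lem:erg}(i), for large $n$ Corollary~\ref{cor:osc} applies with $A=C\EE[\mu]$, at every $(x,s)$ with $|x|\le Kn$ and on every scale $R\in[hn,\sqrt\delta n/10]$. Iterating it gives
\[
\osc_{B_{hn}(x)}u(\cdot,s)\le C(h/\sqrt\delta)^c.
\]
So every sequence $t\to\infty$ has a subsequence along which $u(\lfloor n\,\cdot\rfloor,s)$ converges locally uniformly to a continuous function $g$ with $|g|\le1$. Along it, $u(\hat0)=E_\omega^{\hat0}u(X_s,s)\to\int gp_{1-\delta}^\Sigma$ by the QCLT, and $I_s\to\int g\phi$ by Lemma~\ref{lem:erg}(ii). Hence $\limsup|u(\hat0)-I_s|\le\epsilon$.

Next, by \eqref{eq:inv},
\[
|I_s-I_t|\le n^{-d}\sum_x\rho(x,s)E_\omega^{x,s}|\phi_n(X_t)-\phi_n(x)|.
\]
Let $B_{Kn}$ contain the support of $\phi_n$ and its neighbors. For every constant $b\in[0,\|\phi\|_\infty]$ we have $|\LL(\phi_n-b)^2|\le C_\phi n^{-2}\Lambda\one_{B_{Kn}}$. Dynkin's formula with $b=\phi_n(x)$, together with \eqref{eq:occ} and Lemma~\ref{lem:erg}(i), gives
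\[
n^{-d}\sum_x\rho(x,s)E_\omega^{x,s}|\phi_n(X_t)-\phi_n(x)|^2\le C_\phi\delta+o(1).
\]
The integrand vanishes unless $x$ or $X_t$ lies in $B_{Kn}$. This event has total weight at most $n^{-d}(\rho(B_{Kn},s)+\rho(B_{Kn},t))\le C_\phi$. By the Cauchy--Schwarz inequality, $\limsup|I_s-I_t|\le C_\phi\sqrt\delta$.

Finally, Lemma~\ref{lem:erg}(ii) gives $\sum_y\rho(y,t)|n^{-d}\phi_n(y)-p_t^\Sigma(y)|\to\|\phi-p_1^\Sigma\|_{L^1}$. Altogether $\limsup\cE_1(t)\le2\epsilon+C_\phi\sqrt\delta$. Let $\delta\to0$ and then $\epsilon\to0$.
\end{proof}

To reach larger $p$, we use the averages of $\mu$ on all scales around the starting point.

\begin{lemma}\label{lem:sets}
For every $\epsilon\in(0,1)$ there is $C_{\omega,\epsilon}<\infty$ such that, for all large $t$ and all $D\subset\Z^d$,
\[
P_\omega^{\hat0}(X_t\in D)\le C_{\omega,\epsilon}\,\bar\rho_t(D)^{1-\epsilon}.
\]
\end{lemma}

\begin{proof}
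Let $D\ne\emptyset$ and $u(\hat x)=P_\omega^{\hat x}(X_t\in D)$. For $R\le\sqrt t/2$ put
\[
m(R)=\min_{Q_R(0,-24R^2)}u>0,\qquad M(R)=\max_{Q_R}u\le1 .
\]
Shift Theorem~\ref{thm:weak}(a) in time by $-24R^2$. For $R\ge R_1(\omega)$ it gives
\begin{equation}\label{eq:level}
\big|\{u>2^km(R)\}\cap(B_{2R}\times[-3R^2,R^2])\big|\le CR^{d+2}/k .
\end{equation}
This cylinder contains the one that defines $m(R/4)$. Hence $m(R/4)\le Hm(R)$, with a constant $H\ge2$ that does not depend on $\epsilon$.

Define $\delta$ by $2\delta=H^{-1/\epsilon}$, and suppose that $M(R/4)\ge2\delta M(R)$. By Lemma~\ref{lem:growth} with $r=R/4$, the set $G=\{u>\delta M(R)\}\cap Q_R$ satisfies
\[
c_\epsilon R^{d+2}\le\mu(G)\le L|G|+\int_{Q_R}\mu\one_{\mu>L}\qquad\text{for every }L.
\]
Fix $L$ large. After increasing $R_1$ to some $R_1(\omega,\epsilon)$, the last integral is at most half of the left side, by Lemma~\ref{lem:erg}(i). So $|G|\ge c'_\epsilon R^{d+2}$, and \eqref{eq:level} forces $M(R)\le C_\epsilon m(R)$. We have shown that for all $R_1\le R\le\sqrt t/2$,
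\[
M(R/4)\le\max\{H^{-1/\epsilon}M(R),\,C_\epsilon m(R)\}.
\]

Let $r_j=4^{-j}\sqrt t/2$ and $m_0=m(r_0)$, and let $J\ge1$ be the first index with $r_J<R_1$. Iteration gives
\begin{equation}\label{eq:interp}
u(\hat0)\le H^{-j/\epsilon}+C_{\omega,\epsilon}H^jm_0
\end{equation}
for $0\le j\le J$. This also holds for $j>J$. Indeed, $u(\hat x)\ge p^\omega(\hat x,\hat0)u(\hat0)$, and $p^\omega(\cdot,\hat0)$ has a positive minimum on $B_{R_1}\times[-24R_1^2,-R_1^2]$. Therefore $u(\hat0)\le C_{\omega,\epsilon}m(r_J)\le C_{\omega,\epsilon}H^Jm_0$.

Choosing $j$ in \eqref{eq:interp} with $H^{j-1}<m_0^{-\epsilon}\le H^j$ yields $u(\hat0)\le C_{\omega,\epsilon}m_0^{1-\epsilon}$. By \eqref{eq:inv}, $m_0\,\rho(B_{r_0},-24r_0^2)\le\rho(D,t)$. So $m_0\le C\bar\rho_t(D)$ by Lemma~\ref{lem:erg}(ii).
\end{proof}

\begin{proof}[Proof for $1<p<\infty$]
Let $g_t=t^{d/2}q^\omega(\hat0;\cdot,t)$, which has norm $1$ in $\ell^1(\bar\rho_t)$. For $D=\{g_t>\lambda\}$ we have $\lambda\bar\rho_t(D)\le P_\omega^{\hat0}(X_t\in D)$. Lemma~\ref{lem:sets} then gives $\bar\rho_t(g_t>\lambda)\le(C_{\omega,\epsilon}/\lambda)^{1/\epsilon}$. Taking $1/\epsilon>2p$, we see that $g_t$ stays bounded in $\ell^{2p}(\bar\rho_t)$. So does $t^{d/2}p_t^\Sigma$, by Lemma~\ref{lem:erg}(ii). Thus $\cE_{2p}(t)$ stays bounded while $\cE_1(t)\to0$, and H\"older's inequality gives $\cE_p(t)\to0$.
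\end{proof}

\subsection{Proof of Theorem~\ref{thm:hke}}

For the rest of this section, assume that $\EE[\mu^\beta]<\infty$ with $\beta>d+2$.

\begin{lemma}\label{lem:pole}
Let $0<\eta\le\frac14$. There are $C_\eta$ and $R_1(\omega,\eta)$ with the following property. Let $\hat y=(y,t)$ with $t>0$, let $R\ge|y|\vee\sqrt t\vee R_1$, and put $\mathscr N=B_{\eta R}(y)\times(t-\eta^2R^2,t]$. Then for every $\hat x=(x,s)\notin\mathscr N$ with $s<t$,
\[
q^\omega(\hat x,\hat y)\le C_\eta R^{-d}\,P_\omega^{\hat x}\big(X\text{ visits }B_{2\eta R}(y)\text{ during }[s,t]\big).
\]
\end{lemma}

\begin{proof}
Let $\mathscr N'=B_{\eta R+1}(y)\times[t-\eta^2R^2,t]$. A walk from $\hat x$ to $\hat y$ must visit $\mathscr N'\setminus\mathscr N$. By the strong Markov property, it suffices to show that $q^\omega(\hat z,\hat y)\le C_\eta R^{-d}$ for $\hat z\in\mathscr N'\setminus\mathscr N$.

With the convention that $p^\omega$ vanishes backward in time, let
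\[
u_\epsilon=\frac1\epsilon\int_t^{t+\epsilon}p^\omega(\,\cdot\,;y,r)\,\dd r .
\]
Then $\LL u_\epsilon=-\epsilon^{-1}\one_{\{y\}\times[t,t+\epsilon]}$ on $\Z^d\times\R$. In particular $\LL u_\epsilon=0$ in $Q_{\eta R/2}(\hat z)$. Apply Theorem~\ref{thm:phi} with the origin moved to $(y,t_0)$, where $t_0=t-\frac{49}2R^2$. Its hypothesis holds with $A=C\EE[\mu^\beta]$ by Lemma~\ref{lem:erg}(i). Using \eqref{eq:inv}, we get
\[
u_\epsilon(\hat z)\le C_\eta\min_{B_R(y)}u_\epsilon(\cdot,t_0)\le\frac{C_\eta}{\rho(B_R(y),t_0)}\cdot\frac1\epsilon\int_t^{t+\epsilon}\rho(y,r)\,\dd r .
\]
By Lemma~\ref{lem:erg}(ii), $\rho(B_R(y),t_0)\ge cR^d$. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hke}]
Use Lemma~\ref{lem:pole} with $\hat x=\hat0$, $\eta=\frac14$ and $R=|y|\vee\sqrt t$. This gives the first bound, and also the second when $|y|\le\sqrt t$. If $|y|>\sqrt t$, the probability in the lemma is at most $P_\omega^{\hat0}(\sup_{r\le t}|X_r|\ge|y|/2)$. For bounded rates, the coordinates of $X$ are martingales with unit jumps and brackets at most $Ct$. Bernstein's inequality for martingales bounds this probability by $Ce^{-c|y|^2/(t\vee|y|)}$.
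\end{proof}

\subsection{Proof of Theorem~\ref{thm:llt}(b)}

\begin{proof}
Put $n=\sqrt t$ and fix $K\ge1$. For $|y|>Kn$ and large $t$, both $n^dq^\omega(\hat0;y,t)$ and $n^dp_t^\Sigma(y)$ are at most $CK^{-d}$, by Theorem~\ref{thm:hke}. It remains to prove uniform convergence for $|y|\le R:=Kn$.

Let $\hat y=(y,t)$, $0<\delta<\frac12$ and $s=(1-\delta)t$. By \eqref{eq:inv}, $\pi(x)=\rho(x,s)q^\omega(x,s;\hat y)$ is a probability measure. Lemma~\ref{lem:pole}, used with $\eta\le\sqrt\delta/K$, gives $\sup_xq^\omega(x,s;\hat y)\le C_{\delta,K}n^{-d}$. Since $q^\omega(\hat0,\hat y)=\sum_xp^\omega(\hat0;x,s)q^\omega(x,s;\hat y)$, we obtain
\begin{equation}\label{eq:smooth}
n^d\Big|q^\omega(\hat0,\hat y)-\sum_x\pi(x)p_s^\Sigma(x)\Big|\le C_{\delta,K}\,\cE_1(s)\longrightarrow0 .
\end{equation}

Next, we show that $\pi$ is concentrated near $y$. Fix any $\eta\le\frac14$. Choose $\chi:\Z^d\to[0,1]$ equal to $1$ on $B_{2\eta R}(y)$ and to $0$ off $B_{3\eta R}(y)$, with $|\nabla_i^2\chi|\le C(\eta R)^{-2}$. For $x\notin B_{3\eta R}(y)$, Dynkin's formula bounds the probability in Lemma~\ref{lem:pole} by $E_\omega^{x,s}\int_s^t|\LL\chi|(X_r,r)\,\dd r$. By \eqref{eq:occ} and Lemma~\ref{lem:erg}(i),
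\[
\pi\big(\Z^d\setminus B_{3\eta R}(y)\big)\le C_\eta R^{-d-2}\int_{B_{2R}\times[s,t]}\rho\Lambda\le C_\eta\delta+o(1).
\]
Together with \eqref{eq:smooth} and the smoothness of the Gaussian kernel, this gives
\[
\limsup_{t\to\infty}\sup_{|y|\le Kn}n^d\big|q^\omega(\hat0,\hat y)-p_t^\Sigma(y)\big|\le CK\eta+C_\eta\delta .
\]
Let $\delta\to0$, then $\eta\to0$, and finally $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:green}]
The quantity on the left equals $\int_0^\infty n^dq^\omega(\hat0;\lfloor nx\rfloor,n^2s)\,\dd s$. The integrand converges to $p_s^\Sigma(x)$ by Theorem~\ref{thm:llt}(b). For large $n$, Theorem~\ref{thm:hke} bounds it by $C(|x|\vee\sqrt s)^{-d}$, which is integrable when $d\ge3$.
\end{proof}

\section{Failure of the uniform LLT (Theorem~\ref{thm:ex})}\label{sec:ex}

We build a small moving region, called a {\it capsule}, that covers the distance $n$ in time $n^2/M$. Riding in it has probability at least $e^{-CM}$. Entering it on the way is much less likely still. As a result, almost all of the $\rho$-mass that it delivers comes from its starting place. The heat kernel then takes nearly the same value at both ends, which the Gaussian density does not.

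\subsection{A single capsule}

Let $W$ be a standard Brownian motion in $\R^d$. By the Markov property there is $C_1=C_1(d)$ such that
\begin{equation}\label{eq:bm}
P\Big(\sup_{r\le M}|\sqrt2\,W_r-re_1|_\infty<\tfrac12\Big)\ge2e^{-C_1M}\qquad\text{for all }M\ge1 .
\end{equation}
Given $M\ge8$ and a large integer $n$, set
\[
\gamma=e^{-17},\qquad N=(C_1+2)M/\gamma,\qquad\ell=n/M,\qquad t_*=n^2/M.
\]
Let $b_i=1/N$ for $i\in\{2,3\}$, and $b_i=1$ otherwise. We use the moving coordinates $z=z(x,t)$ given by
\[
z_1=\frac{x_1}{\ell}-\frac{t}{\ell^2},\qquad z_i=\frac{x_i}{\ell\sqrt{b_i}}\quad(i\ge2).
\]
The capsule is the set $\{0\le t\le t_*,\ |z|_\infty<3\}$, and its {\it core} is the part where $|z|_\infty\le1$. Its center moves from $0$ to $ne_1$. For smooth $g$ and rates at most $1$, Taylor's formula gives, uniformly in the capsule as $n\to\infty$ with $M$ fixed,
\begin{equation}\label{eq:taylor}
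\ell^2\LL[g(z)]=\mathcal Ag+o(1),\qquad\mathcal Ag:=\sum_i\frac{a_i}{b_i}\partial_i^2g-\partial_1g .
\end{equation}

Give each direction $j$ a partner $j'\ne j$. For $j\ne2$ let $j'=2$. For $j=2$ let $j'=3$ if $d\ge3$, and $j'=1$ if $d=2$. On $[-4,4]$, the function $h(r)=e^9-e^{2r}$ satisfies
\[
e^8\le h\le e^9,\qquad h''\le h''-h'\le-2\gamma h .
\]
For $|z|_\infty\le4$, define
\[
\phi_{j,\pm}(z)=e^{\pm\gamma Nz_j}h(z_{j'}),\qquad\phi=\min_{j,\pm}\phi_{j,\pm}.
\]
Then $e^{8-\gamma N|z|_\infty}\le\phi\le e^{9-\gamma N|z|_\infty}$.

We now define the rates. In the core, let $a_i=b_i$ for all $i$. At any other point of the capsule, select the first pair $(j,\pm)$, in some fixed order, that attains the minimum in $\phi$. There we set
\[
a_j=\frac{b_j}{b_{j'}N^2},\qquad a_i=1\quad(i\ne j).
\]
At such a point the selected function satisfies
\begin{equation}\label{eq:super}
\mathcal A\phi_{j,\pm}\le0 .
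\end{equation}
Indeed, $\mathcal A\phi_{j,\pm}/\phi_{j,\pm}$ is at most $N(\gamma^2-2\gamma)+\gamma N$ if $j'\ne1$, and at most $\gamma^2-2\gamma$ if $j'=1$.

All these rates are at most $1$. The capsule has volume at most $Ct_*\ell^d\prod_i\sqrt{b_i}$. Thus, in the capsule,
\begin{equation}\label{eq:cost}
\begin{array}{lll}
\mu\le CM^2,&\quad\text{volume}\le Cn^{d+2}M^{-(d+2)}&\quad\text{if }d\ge3,\\[2pt]
\mu\le CM^3,&\quad\text{volume}\le Cn^{4}M^{-7/2}&\quad\text{if }d=2 .
\end{array}
\end{equation}

\begin{lemma}\label{lem:capsule}
Let $D_0=\{x:|z(x,0)|_\infty\le\frac12\}$, $D_1=\{x:|z(x,t_*)|_\infty\le1\}$ and $u(x)=P_\omega^{x,0}(X_{t_*}\in D_1)$. If $n$ is large depending on $M$, then for arbitrary rates in $(0,1]$ outside the capsule:
\begin{enumerate}[(i)]
\item $u\ge e^{-C_1M}$ on $D_0$;
\item if $|z(x,0)|_\infty\ge2$, then $u(x)\le CNe^{-\gamma N}\ell^{-2}E_\omega^{x,0}[\text{time spent in the capsule}]$.
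\end{enumerate}
\end{lemma}

\begin{proof}
(i) Until it leaves the core, the walk has the constant rates $b_i$. For the walk with these rates, the displacement in the $z$-coordinates at time $r\ell^2$ converges, as a process, to $\sqrt2\,W_r-re_1$. Since $t_*=M\ell^2$, the claim follows from \eqref{eq:bm}.

(ii) Let $\psi_1$ be smooth and convex, with $\psi_1(r)=0$ for $r\le1$ and $\psi_1(r)=r-2$ for $r\ge3$. Put $\epsilon=e^{9-2\gamma N}$, $\psi(r)=\epsilon\psi_1(r/\epsilon)$ and $\Phi=\psi(\phi)$. The function $\Phi$ vanishes for $2\le|z|_\infty\le4$, and we extend it by zero. Then $\LL\Phi=0$ outside the capsule, and $\Phi\ge\phi-2\epsilon\ge e^{-\gamma N}$ on the core.

Consider a point at which $(j,\pm)$ was selected. We have $\Phi\le\psi(\phi_{j,\pm})$, with equality at that point. So $\LL\Phi\le\LL[\psi(\phi_{j,\pm})]$ there, provided that $\partial_t\Phi$ exists. By \eqref{eq:taylor} and \eqref{eq:super},
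\[
\ell^2\LL\Phi\le\psi''(\phi_{j,\pm})\sum_i\frac{a_i}{b_i}(\partial_i\phi_{j,\pm})^2+o(1)\le CN\epsilon .
\]
Here we used that the sum is at most $CN\phi_{j,\pm}^2$, and that $\psi''\le C\epsilon^{-1}\one_{[\epsilon,3\epsilon]}$. Now apply Dynkin's formula to $\Phi$, stopping at the hitting time of the core or at $t_*$, whichever comes first.
\end{proof}

\subsection{The random environment}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We will choose numbers $M_k\ge2^{k+2}$, primes $n_k\ge2^kn_{k-1}$, and $T_k\in[n_k^2,2n_k^2]$ such that the $1/T_k$ are linearly independent over $\mathbb Q$. Let the $\xi_k$ be independent and uniform on $(\Z/n_k\Z)^d\times\R/T_k\Z$. By the Chinese remainder theorem and Kronecker's theorem, $\Z^d\times\R$ acts on the product of these groups with dense orbits, hence ergodically.

The capsules of {\it level} $k$ are the translates by $\xi_k+n_k\Z^d\times T_k\Z$ of the capsule with parameters $(M_k,n_k)$. They are disjoint. At each point we use the rates of the capsule of highest level that contains it. If there is none, all rates equal $1$.

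For $j>k$, some capsule of level $j$ is present during $[-n_k^2,n_k^2]$ with probability at most $2n_k^2/n_j^2+1/M_j\le2^{1-j}$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{eq:nohigher}
\text{for all large $k$, no capsule of level $>k$ is present during }[-n_k^2,n_k^2].
\end{equation}
In particular, the environment is well defined. By \eqref{eq:cost}, for $0<\beta<\beta_d$,
\[
\EE[\mu^\beta]\le C+C\sum_kM_k^{2(\beta-\beta_d)}<\infty .
\]

The parameters are chosen recursively. Let $\omega'$ be the environment built from the levels below $k$. It is ergodic and uniformly elliptic, so it satisfies the QCLT. The rescaled box $D_0/n_k$ has limiting volume at least $cM_k^{-d-1}$. We can therefore choose first $M_k$ and then $n_k$ so large that Lemma~\ref{lem:capsule} holds and, with probability at least $1-2^{-k}$,
\begin{equation}\label{eq:entrance}
P_{\omega'}^{\hat0}(X_s\in x_0+D_0)\ge e^{-M_k}\qquad\text{for all }x_0\in[0,n_k)^d\cap\Z^d,\ s\in[\tfrac14n_k^2,\tfrac12n_k^2].
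\end{equation}

With probability at least $\frac18$, independently over $k$, capsules of level $k$ start at a time $s\in[\frac14n_k^2,\frac12n_k^2]$. In that case none of level $k$ is present during $[0,s)$. Almost surely, there are infinitely many $k$ for which this event, \eqref{eq:nohigher} and \eqref{eq:entrance} all hold. We consider only such $k$, and drop the index. Take the capsule that starts at $(x_0,s)$ with $x_0\in[0,n)^d$. Put $t=s+t_*$, and translate $D_0$, $D_1$ and $u$ accordingly. By \eqref{eq:inv}, $\pi(x)=\rho(x,s)u(x)/\rho(D_1,t)$ is a probability measure, and
\begin{equation}\label{eq:twoends}
\sum_x\pi(x)\,q^\omega(\hat0;x,s)=\frac{P_\omega^{\hat0}(X_t\in D_1)}{\rho(D_1,t)}=\sum_{y\in D_1}\frac{\rho(y,t)}{\rho(D_1,t)}\,q^\omega(\hat0;y,t).
\end{equation}

Suppose now that $\cE_\infty\to0$ for this $\omega$. Then $q^\omega(\hat0;\cdot,s)\le Cn^{-d}$ for large $k$. Since $\omega=\omega'$ during $[0,s)$, Lemma~\ref{lem:capsule}(i) and \eqref{eq:entrance} give
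\[
\rho(D_1,t)\ge e^{-C_1M}\rho(D_0,s)\ge c\,n^de^{-(C_1+1)M}.
\]
On the other hand, by Lemma~\ref{lem:capsule}(ii), \eqref{eq:occ} and Lemma~\ref{lem:erg}(i),
\[
\sum_{|x-x_0|_\infty\ge2\ell}\rho(x,s)u(x)\le CNe^{-\gamma N}\ell^{-2}n^{d+2}\le CM^3n^de^{-(C_1+2)M}.
\]
So $\pi$ has mass $1-o(1)$ within distance $o(n)$ of $x_0$. The set $D_1$ lies within distance $o(n)$ of $x_0+ne_1$, and $t-s=o(n^2)$. Inserting $\cE_\infty\to0$ into \eqref{eq:twoends}, we obtain
\[
p^\Sigma_{s/n^2}(x_0/n)-p^\Sigma_{s/n^2}(x_0/n+e_1)\longrightarrow0 .
\]
But $\Sigma$ is diagonal, so $p_r^\Sigma(w)-p_r^\Sigma(w+e_1)$ has a positive minimum over $w\in[0,1]^d$ and $r\in[\frac14,\frac12]$. This contradiction proves the theorem.
\end{proof}

\section{Auxiliary estimates for the invariant density}\label{sec:aux}

Of the preceding results, this section uses only Lemma~\ref{lem:area}. The arguments are standard. The first lemma is a form of the maximum principle of \cite{DGR}. A compactness argument like the one below is used in \cite{HM} for static diffusions. Let $\tau_R$ be the exit time from $B_R$.

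\begin{lemma}\label{lem:krylov}
For $R\ge1$ and measurable $G\subset B_R\times[0,T]$,
\[
E_\omega^{\hat0}\int_0^{T\wedge\tau_R}(\Lambda\one_G)(X_r,r)\,\dd r\le C\big(R^d\mu(G)\big)^{1/(d+1)}.
\]
\end{lemma}

\begin{proof}
Let $w(x,t)$ be the corresponding expectation for the walk started at $(x,t)$, and assume $W:=\max w>0$. The function $v=-w-t-|x|^2$ satisfies $\LL v+\Lambda=\Lambda\one_G$ in $B_R\times[0,T]$, and
\[
v-\Pi_{y,s}=|y|^2-s-2x\cdot y-w .
\]
Take the vertices with $|y|\le W/(20R)$ and $W/4\le|y|^2-s\le3W/4$. For these, the difference is negative where $w=W$, and positive at the points of $\bar B_R\times[0,T]$ where $w=0$. So they all touch $v$, and Lemma~\ref{lem:area} gives $cW^{d+1}R^{-d}\le\mu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qclt}]
By Lemma~\ref{lem:krylov} and Jensen's inequality, for $F\in\mathcal F$ and $K,n\ge1$,
\begin{equation}\label{eq:annealed}
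n^{-2}\,\EE E_\omega^{\hat0}\int_0^{n^2\wedge\tau_{Kn}}(\Lambda\one_F)(\bar\omega_r)\,\dd r\le CK^{2d/(d+1)}\,\EE[\mu\one_F]^{1/(d+1)}.
\end{equation}
Since $\LL|x|^2\le\Lambda$, the case $F=\Omega$ implies
\begin{equation}\label{eq:tight}
\EE P_\omega^{\hat0}(\tau_{Kn}\le n^2)\le CK^{-2/(d+1)}.
\end{equation}
By stationarity, almost surely there is no explosion from any site at any rational time. This extends to all starting times, since the walk stays put on any bounded interval with positive probability.

Let $\mathbb Q_n(F)=n^{-2}\int_0^{n^2}\EE P_\omega^{\hat0}(\bar\omega_r\in F)\,\dd r$. By \eqref{eq:annealed} and \eqref{eq:tight}, these measures have uniformly integrable densities with respect to $\PP$. Let $\rho$ be a weak limit point in $L^1$. Evolving $\mathbb Q_n$ for a time $h$ changes it by at most $2h/n^2$ in total variation, so $\rho\,\dd\PP$ is invariant.

Now let $\rho$ be any invariant density. By stationarity and Fubini's theorem, almost surely \eqref{eq:inv} holds for almost all pairs $s<t$. Call $s$ good if it holds for almost all $t>s$. By the Chapman--Kolmogorov equation, for every $t$ the right side of \eqref{eq:inv} is the same for all good $s<t$. This defines a version that satisfies \eqref{eq:inv} everywhere.

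This version is locally bounded, because $\rho(y,t)\le\rho(y,t')\exp\int_t^{t'}\Lambda(y,r)\,\dd r$ for $t<t'$. By the forward equation it is then continuous in time. Since $p^\omega>0$, it vanishes identically if it vanishes at one point. That event is shift-invariant and $\EE[\rho]=1$, so it has probability zero.

Thus every invariant density is positive. Applying this to the restriction of $\rho$ to an invariant set of the process shows that $\rho\,\dd\PP$ is ergodic. It is unique because equivalent ergodic measures coincide.

By Birkhoff's theorem, $n^{-2}\int_0^{n^2}\Lambda(\bar\omega_r)\,\dd r\to\EE[\rho\Lambda]$ almost surely. The left side is tight by \eqref{eq:annealed} and \eqref{eq:tight}, so $\EE[\rho\Lambda]<\infty$. Finally, the coordinates of $X$ are orthogonal local martingales with unit jumps and brackets $2\int_0^ta_i(\bar\omega_r)\,\dd r\sim2t\,\EE[\rho a_i]$. Part (b) follows from the martingale central limit theorem \cite[Theorem 7.1.4]{EK}.
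\end{proof}

\begin{lemma}\label{lem:erg}
Almost surely, the following hold for every $K$ as $n\to\infty$.
\begin{enumerate}[(i)]
\item Let $g$ be $\rho$, $\rho\Lambda$, $\mu\one_{\mu>L}$ with $L\in\{0,1,2,\dots\}$, or a given integrable power $\mu^\beta$. Then $\int_Ig=|I|\,\EE[g]+o(n^{d+2})$, uniformly over boxes $I\subset[-Kn,Kn]^d\times[-Kn^2,Kn^2]$.
\item Uniformly over $|t|\le Kn^2$ and boxes $I\subset[-Kn,Kn]^d$, we have $\rho(I,t)=|I|+o(n^d)$. Moreover, if $\phi$ is continuous and $|\phi(x)|\le C_\phi(1+|x|)^{-d-1}$, then $n^{-d}\sum_x\rho(x,t)\phi(x/n)\to\int\phi$ uniformly over $|t|\le Kn^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Averages of an integrable function converge almost surely to its mean along any increasing sequence of boxes whose sides tend to infinity \cite[Chapter 6]{Kr}. Apply this to the parabolic dilations of rational boxes with a corner at the origin. Inclusion--exclusion gives the dilations of all rational boxes. Since $g\ge0$, uniformity follows by approximating from inside and outside on a finite grid.

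(ii) First let $\phi\in C_c^\infty$, and put $f_n(t)=n^{-d}\sum_x\rho(x,t)\phi(x/n)$. Dynkin's formula, \eqref{eq:inv} and part (i) for $\rho\Lambda$ give $|f_n(t')-f_n(t)|\le C_\phi\delta+o(1)$ for $t\le t'\le t+\delta n^2$. By part (i) for $\rho$, the average of $f_n$ over $[t,t+\delta n^2]$ tends to $\int\phi$. Both statements are uniform in $t$, so $f_n(t)\to\int\phi$ uniformly.

Boxes and compactly supported continuous $\phi$ follow by approximation from above and below. In particular, for large $n$ we have $\rho(B_r,t)\le Cr^d$ for all $r\ge n$ and $|t|\le Kn^2$. Summing over dyadic annuli then controls the tail of a general $\phi$.
\end{proof}

\end{document}
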